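\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{op}{Open Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\dd{\,\mathrm{d}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Uniformity in arbitrary polycube manifolds]{Uniformity of geodesic flow\\ in arbitrary polycube translation manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and the averaging method}\label{sec1}

Two classical results describe the distribution of geodesics on translation surfaces. Kerckhoff, Masur and Smillie \cite{KMS} proved unique ergodicity in almost every direction. On a finite polysquare surface, the Gutkin--Veech theorem \cite{G,V} gives unique ergodicity in every direction of irrational slope. We study their analogues in higher dimension.

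A \emph{finite polycube translation $n$-manifold} $\M$, where $n\ge2$, consists of unit cubes, called \emph{atomic cubes}, indexed by a finite set $\Omega$. The gluing is given by permutations $\sigma_1,\ldots,\sigma_n$ which generate a transitive group: the face $x_k=1$ of the cube $\omega$ is identified with the face $x_k=0$ of the cube $\sigma_k\omega$. This includes manifolds with walls. A \emph{Kronecker direction} is a vector with rationally independent coordinates. Following Beck, Chen and Yang \cite{BCY1}, we call $\M$ \emph{Kronecker--Weyl} if all half-infinite geodesics in all Kronecker directions are uniformly distributed. They pose the following question.

\begin{op}
Is every finite polycube translation $3$-manifold Kronecker--Weyl?
\end{op}

They answer it for the product of a polysquare surface with a circle, and for certain split-coverings of such products \cite[Theorems 3 and 4]{BCY1}. They also ask for a rate of convergence. For general $\M$, they prove density in \cite{BCY3}. Uniformity in almost every direction is known for prisms \cite{BCY4} (see also \cite{ABHH}) and for rows of cubes with locally repeating barriers \cite{BCY2}. The related ergodicity results in \cite{CC} concern abelian cocycles over badly approximable rotations. A paper giving special directions in every polycube $3$-manifold \cite{BC} has been retracted.

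Our main result needs no hypothesis on $\M$, holds for every starting point, and has a rate. We write $\lambda$ for volume, normalized so that $\lambda(\M)=1$.

\begin{theorem}\label{thm1}
Let $\M$ be any finite polycube translation $n$-manifold, and let $0<c<1/(10n+10)$. For almost every $v\in\R^n$, there is a constant $C(\M,v,c)$ such that
\[
\left|\frac1T\operatorname{meas}\{t\in[0,T]:\mathcal L(t)\in R\}-\lambda(R)\right|\le\frac{C(\M,v,c)}{(\log T)^c}
\]
for every $T\ge2$, every geodesic segment $\mathcal L:[0,T]\to\M$ with velocity $v$, and every axis-parallel box $R$ in an atomic cube. In particular, every half-infinite geodesic with direction $v$ is uniformly distributed.
\end{theorem}

For $n=3$ we go further. In Section~\ref{sec4}, we show that the Kronecker directions in which uniformity fails form a null set on every great circle. In Section~\ref{sec5}, we obtain \emph{every} Kronecker direction for two classes of manifolds, which strictly contain the two classes of \cite{BCY1}. We do not settle the Open Problem in full; Example~\ref{ex53} is a simple case which remains open.

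The main step does not use the cubes. Take finitely many compact convex $n$-dimensional polytopes in $\R^n$, and divide their boundaries into finitely many convex $(n-1)$-dimensional polytopes, called \emph{faces}. Identify faces with opposite outward normals in pairs by translations. Delete the relative boundaries of all the faces, which form the \emph{singular set}. If the resulting space $\M$ is connected, we call it a \emph{finite translation $n$-manifold}.

For $x\in\M$ and $y\in\R^n$, let $x+y$ be the endpoint of the straight segment from $x$ with displacement $y$. For fixed $y$, this is defined for almost every $x$, by \eqref{eq2.2} below, and the map $x\mapsto x+y$ preserves $\lambda$. Let $B$ be the closed unit ball of $\R^n$, and put
\[
A_T^vf(x)=\frac1T\int_0^Tf(x+tv)\dd t,
\]
\[
\eta(f,T)=(\log T)^{-1/5}+\sup_{|y|\le T^{-1/2}}\int_\M|f(x+y)-f(x)|\dd\lambda.
\]
Since continuous functions of compact support are dense in $L^1$, we have $\eta(f,T)\to0$ as $T\to\infty$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Constants $C$ depend only on $\M$ unless stated otherwise.

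\begin{theorem}\label{thm2}
Let $\M$ be a finite translation $n$-manifold. If $f:\M\to[-1,1]$ is measurable with mean zero, and $T\ge4$, then
\[
\int_B\|A_T^vf\|^2\dd v\le C\eta(f,T).
\]
In particular, geodesic flow in $\M$ is ergodic in almost every direction.
\end{theorem}

\begin{remark}
By unfolding, Theorem~\ref{thm1} applies to billiards in any polycube region. Theorem~\ref{thm2} applies to billiards in any polyhedron for which the linear parts of the reflections generate a finite group.
\end{remark}

The idea is to average over directions. A function which is nearly invariant in the direction $v$ has gradient nearly perpendicular to $v$. Integration by parts shows that such gradients, for different $v$, largely cancel when they are averaged. The precise statement is the following.

\begin{lemma}\label{lem11}
Let $f:\M\to[-1,1]$ be measurable, and let $T\ge4$. There are smooth functions $U_v$, $v\in B$, measurable in $v$, with a common compact support in $\M$ and uniformly bounded gradients, such that the following hold.

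\emph{(i)} For every $v\in B$, we have $\big|\|A_T^vf\|^2-\langle U_v,f\rangle\big|\le C\eta(f,T)$.

\emph{(ii)} For every segment $\{v_0+\alpha w:\alpha\in I\}\subset B$ with $|w|=1$, we have
\[
\Big\|\partial_w\int_IU_{v_0+\alpha w}\dd\alpha\Big\|\le C(\log T)^{-1/5}.
\]
\end{lemma}

The closest earlier argument is OpenAI's proof of ergodicity for irrational triangular billiards \cite{OAI}, which builds on the work of Forni and Moll \cite{FM}. It smooths at a scale $\eps$, cuts off along trajectories of length a small multiple of $1/\eps$, and applies an energy identity which couples the directions. We use the same three ingredients. The proof in \cite{OAI} works with angular Fourier modes on a surface and takes two weak limits. We work instead along a line of directions, which is possible in any dimension, and we average over many scales, which gives a rate.

\begin{proof}[Proof of Theorem~\ref{thm2}]
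Put $\overline U=\int_BU_v\dd v$. Divide $B$ into segments parallel to the $k$-th axis. Then Lemma~\ref{lem11}(ii) and Minkowski's inequality give $\|\partial_k\overline U\|\le C(\log T)^{-1/5}$ for every $k$.

The Poincar\'e inequality holds on each polytope and on a small ball centred in each face. Since $\M$ is connected, it holds on $\M$. As $f$ has mean zero, we obtain
\[
|\langle\overline U,f\rangle|\le C\|\nabla\overline U\|\le C(\log T)^{-1/5}.
\]
The estimate follows on integrating Lemma~\ref{lem11}(i) over $B$.

By the mean ergodic theorem, $A_T^vf$ converges in $L^2$ to the projection $P_vf$ of $f$ onto the functions invariant in the direction $v$. Hence $P_vf=0$ for almost every $v$. Applying this to a countable family of $f$ which spans a dense subspace of the functions of mean zero, we obtain ergodicity.
\end{proof}

\section{Proof of Lemma~\ref{lem11}}\label{sec2}

Let $\delta(x)$ be the distance from $x$ to the singular set. For every $\eps>0$, we have
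\begin{equation}\label{eq2.1}
\lambda(\{\delta\le\eps\})\le C\eps^2.
\end{equation}
To see this, take $x$ with $\delta(x)\le\eps$ and follow a shortest segment to the singular set. Either it stays in the polytope of $x$, or it crosses a face $Q$ at a point which is within $\eps$ of the boundary of $Q$ or of another face of the polytope entered. There are only finitely many faces, so such a point is within $C\eps$ of the relative boundary of $Q$. In both cases $x$ is within $C\eps$ of the relative boundary of a face of its own polytope. This proves \eqref{eq2.1}.

Let $v\in B$. Let $E(v,\eps,L)$ be the set of $x$ for which $x+tv$ is undefined, or satisfies $\delta(x+tv)\le\eps$, for some $|t|\le L$. For such $x$, we have $\delta(x+j\eps v)\le2\eps$ for some integer $j$ with $|j|\le L/\eps$. Each map $x\mapsto x+j\eps v$ is injective and preserves volume where it is defined. Hence
\begin{equation}\label{eq2.2}
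\lambda(E(v,\eps,L))\le C\eps(L+\eps).
\end{equation}

Fix a smooth even function $\kappa\ge0$ of integral $1$, supported in the interior of $B$. Put $\eps_j=2^{-j}$ and
\[
S_ju(x)=\int\kappa(y)u(x+\eps_jy)\dd y.
\]
This operator is self-adjoint, and is a contraction on every $L^p$. On the open set $\{\delta>\eps_j\}$, it is an ordinary convolution in flat coordinates. This gives two further properties.

(S1) On $\{\delta>\eps_j\}$, the function $S_ju$ is smooth, and its derivatives of order $m\le2$ have $L^2$ norm at most $C\eps_j^{-m}\|u\|$. On this set, $\partial_yS_ju=S_j\partial_yu$ whenever the weak derivative $\partial_yu$ is in $L^2$.

(S2) If $u$ vanishes on $\{\delta\le r\eps_j\}$, where $r\ge3$, then $S_ju$ vanishes on $\{\delta\le(r-1)\eps_j\}$. It is then smooth on $\M$ with compact support.

Fix a segment as in Lemma~\ref{lem11}(ii), so that $I$ has length at most $2$. For a family $u=(u_\alpha)_{\alpha\in I}$ of functions, write
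\[
Yu=\partial_wu_\alpha,\qquad Xu=(\partial_{v_0}+\alpha\partial_w)u_\alpha,\qquad\overline u=\int_Iu_\alpha\dd\alpha.
\]
The norm of a family is its $L^2$ norm in $(x,\alpha)$. A subscript $O$ restricts $x$ to the set $O$. The next inequality is a velocity averaging lemma in the spirit of \cite{GLPS}. It plays the role of the energy estimate in \cite{OAI}.

\begin{lemma}\label{lem21}
Let $O\subset\M$ be open. Let $u$ and $u'$ be measurable families of real smooth functions on $O$, uniformly bounded together with their first two derivatives. Suppose that all the $u_\alpha$ are supported in one compact subset of $O$. Then
\[
|\langle Y\overline u,Y\overline{u'}\rangle|\le\pi\big(\|Xu\|_O\|Yu'\|_O+\|Yu\|_O\|Xu'\|_O\big).
\]
\end{lemma}

\begin{proof}
Let $V(\xi)$, $P(\xi)$ and $Q(\xi)$ be the integrals over $I$ of $u$, $Yu$ and $Xu$ against $\mathrm e^{-\ii\alpha\xi}\dd\alpha$. Define $V'$, $P'$ and $Q'$ in the same way from $u'$. With a dot denoting $\mathrm d/\mathrm d\xi$, we have
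\[
P=\partial_wV,\qquad\dot P=-\ii(Q-\partial_{v_0}V),
\]
and likewise for $P'$. Since $V$ has compact support in $O$, two integrations by parts give
\[
\langle\partial_{v_0}V,\partial_wV'\rangle=\langle\partial_wV,\partial_{v_0}V'\rangle.
\]
Therefore the function $\phi(\xi)=\langle P,P'\rangle$ satisfies
\[
\dot\phi=-\ii\langle Q,P'\rangle+\ii\langle P,Q'\rangle.
\]
By Plancherel's theorem, $\phi$ is integrable, so that $2|\phi(0)|\le\int_\R|\dot\phi|\dd\xi$. The Cauchy--Schwarz inequality and Plancherel's theorem bound the last integral by $2\pi(\|Xu\|_O\|Yu'\|_O+\|Yu\|_O\|Xu'\|_O)$.
\end{proof}

We also need a Littlewood--Paley inequality. Put $O_i=\{\delta>4\eps_i\}$.

\begin{lemma}\label{lem22}
For every real $u\in L^2(\M)$, we have
\[
\sum_{i\ge1}\eps_i^2\|YS_iu\|_{O_i}^2\le C\|u\|^2.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite sums. Let $\varphi_i=\eps_iYS_iu$ on $O_i$, and $\varphi_i=0$ elsewhere. Put $\psi_i=\eps_iYS_i\varphi_i$, which is smooth with compact support by (S2). On $\{\delta>\eps_i\}$, the operator $\eps_iYS_i$ is given by the formula for $S_i$ with the odd kernel $-\partial_w\kappa$. That formula defines a skew-adjoint operator, so $\|\varphi_i\|^2=-\langle u,\psi_i\rangle$.

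For $i\le j$, integration by parts and (S1) give
\[
|\langle\psi_i,\psi_j\rangle|=\eps_i\eps_j|\langle Y^2S_i\varphi_i,S_j\varphi_j\rangle|\le C2^{i-j}\|\varphi_i\|\|\varphi_j\|.
\]
Hence $\|\sum\psi_i\|^2\le C\sum\|\varphi_i\|^2$. It follows that
\[
\sum\|\varphi_i\|^2\le\|u\|\Big\|\sum\psi_i\Big\|\le C\|u\|\Big(\sum\|\varphi_i\|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

We now construct $U_v$. Put
\[
K=\lfloor\log_4T\rfloor,\qquad\theta=K^{-1/5}.
\]
The indices $i$ and $j$ below run over $K+1,\ldots,2K$, so that $1/T\le\eps_j\le T^{-1/2}$ and $\eps_j^2\le\theta\le1$.

For $v\in B$, let $F=A_T^{-v}A_T^vf$. Then $|F|\le1$ and $\langle F,f\rangle=\|A_T^vf\|^2$, and $F$ is Lipschitz with constant $2/T$ along almost every geodesic with velocity $v$. Define
\[
\tau_j(x)=\inf\{|t|:\delta(x+tv)\le6\eps_j\},\qquad\chi_j=\min\{1,\eps_j\tau_j/\theta\},
\]
\[
g_j=\chi_jF,\qquad h_j=S_jg_j,\qquad u_j=S_jh_j,\qquad U_v=\frac1K\sum_ju_j.
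\]
All these functions are jointly measurable in $(x,v)$ and bounded by $1$, with the exception of $\tau_j$, which need not be bounded. By (S2), $h_j$ and $u_j$ are smooth, and they vanish on $\{\delta\le5\eps_j\}$ and $\{\delta\le4\eps_j\}$ respectively. By \eqref{eq2.2}, we have
\begin{equation}\label{eq2.3}
\lambda(\{\chi_j<1\})\le C(\theta+\eps_j^2)\le C\theta.
\end{equation}

To prove (i), write
\[
\langle u_j,f\rangle-\langle F,f\rangle=\langle g_j,S_j^2f-f\rangle-\langle(1-\chi_j)F,f\rangle.
\]
The first term on the right is at most $2\|S_jf-f\|_{L^1}\le2\eta(f,T)$ in absolute value. The second is at most $C\theta\le C\eta(f,T)$. Averaging over $j$ gives (i).

To prove (ii), note that $\chi_j$ is Lipschitz with constant $\eps_j/\theta$ along geodesics with velocity $v$. Its derivative vanishes almost everywhere on $\{\chi_j=1\}$. Thus \eqref{eq2.3} gives
\[
\|\partial_vg_j\|\le\frac{\eps_j}{\theta}(C\theta)^{1/2}+\frac2T\le C\eps_j\theta^{-1/2}.
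\]
Now let $v=v_0+\alpha w$, and regard $h_j$ and $u_j$ as families. By (S1), we have
\begin{equation}\label{eq2.4}
\|Xh_j\|+\|Xu_j\|\le C\eps_j\theta^{-1/2},\qquad\|Yh_j\|\le C\eps_j^{-1}.
\end{equation}

Suppose that $i\le j$. Since $S_i$ is self-adjoint and $h_i$ is supported in a compact subset of $O_i$, we have
\[
\langle Y\overline{u_i},Y\overline{u_j}\rangle=\langle S_iY\overline{h_i},Y\overline{u_j}\rangle=\langle Y\overline{h_i},Y\overline{S_iu_j}\rangle.
\]
We apply Lemma~\ref{lem21} on $O_i$ to the families $h_i$ and $S_iu_j$. As $\|XS_iu_j\|_{O_i}\le\|Xu_j\|$, it follows from \eqref{eq2.4} that
\[
|\langle Y\overline{u_i},Y\overline{u_j}\rangle|\le C\theta^{-1/2}\big(\eps_i\|YS_iu_j\|_{O_i}+2^{i-j}\big).
\]
Fix $j$ and sum over $i\le j$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem22}, integrated over $\alpha$, the sum is at most $C\theta^{-1/2}K^{1/2}$. Summing next over $j$, we obtain
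\[
\Big\|\frac1K\sum_jY\overline{u_j}\Big\|^2\le C(\theta K)^{-1/2}=CK^{-2/5}.
\]
This is (ii), and the proof of Lemma~\ref{lem11} is complete.

\section{Extending ergodicity to every starting point}\label{sec3}

From now on, $\M$ is a polycube manifold with $d$ atomic cubes, so that it projects to the torus $\R^n/\Z^n$. For an axis-parallel box $R$ in an atomic cube, put $f_R=\mathbf 1_R-\lambda(R)$. Let $N(R,\eps)$ be the set of points whose projection is within $\eps$ of one of the $2n$ hyperplanes bounding $R$. Then $\lambda(N(R,\eps))\le C\eps$. If $x\notin N(R,\eps)$ and $|y|\le\eps$, then $f_R(x+y)=f_R(x)$. In particular,
\begin{equation}\label{eq3.1}
\eta(f_R,T)\le C(\log T)^{-1/5}.
\end{equation}

Let $D_v(T)$ be the largest discrepancy, with respect to axis-parallel boxes, of a geodesic segment in the torus with velocity $v$ and duration $T$. The Erd\H os--Tur\'an--Koksma inequality \cite{DT} gives, for every integer $H\ge1$,
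\begin{equation}\label{eq3.2}
D_v(T)\le C\bigg(\frac1H+\sum_{\substack{k\in\Z^n\\0<|k|_\infty\le H}}\frac1{T|k\cdot v|}\bigg).
\end{equation}
The next lemma is an effective form of the classical passage from ergodicity to unique ergodicity for finite extensions; compare \cite[Section~4]{BCY1}.

\begin{lemma}\label{lem31}
Let $v\in B$ be a Kronecker direction, let $L,T\ge1$, and let $m$ be a positive integer. If $x+tv$ is defined for $0\le t\le T$, then
\[
|A_T^vf_R(x)|\le C\Big(\|A_L^vf_R\|+\frac Lm+m^nD_v(T)+\frac LT\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $T\ge L$. Put $\Phi=A_L^vf_R$. Then
\begin{equation}\label{eq3.3}
|A_T^vf_R(x)|\le\frac1T\int_0^{T-L}|\Phi(x+tv)|\dd t+\frac{2L}T.
\end{equation}
Divide each atomic cube into $m^n$ equal open subcubes $Q$. The geodesic spends a proportion at most $m^{-n}+D_v(T)$ of its time in each $Q$, and a null set of times on their boundaries. The first term on the right of \eqref{eq3.3} is therefore at most
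\[
m^{-n}\sum_Q\sup_Q|\Phi|+dm^nD_v(T).
\]

Put $\eps=\sqrt n/m$, and let $z$ and $z+y$ lie in the same $Q$. If $z\notin E(v,\eps,L)$, then $(z+y)+tv=(z+tv)+y$ for $0\le t\le L$. Consequently, for almost every $z\in Q$,
\[
\sup_Q|\Phi|\le|\Phi(z)|+A_L^v\mathbf 1_{N(R,\eps)}(z)+\mathbf 1_{E(v,\eps,L)}(z).
\]
Average over $z\in Q$, sum over $Q$ and use \eqref{eq2.2}. This gives
\[
m^{-n}\sum_Q\sup_Q|\Phi|\le C\Big(\|\Phi\|+\frac Lm\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem32}
If geodesic flow in $\M$ is ergodic in a Kronecker direction, then every half-infinite geodesic in that direction is uniformly distributed.
\end{lemma}

\begin{proof}
By \eqref{eq3.2}, we have $D_v(T)\to0$. In Lemma~\ref{lem31}, let $T\to\infty$, then $m\to\infty$, and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By scaling, it suffices to consider $v\in B$. Put $L_k=\exp(2^k)$ and $N_k=\lceil2^{ck}\rceil$. There are at most $dN_k^{2n}$ boxes whose vertices lie on the grid of mesh $1/N_k$. By Theorem~\ref{thm2} and \eqref{eq3.1}, the set of $v\in B$ such that $\|A_{L_k}^vf_R\|>1/N_k$ for one of these boxes has measure at most $CN_k^{2n+2}2^{-k/5}$. This is summable, since $c<1/(10n+10)$. Thus almost every $v$ lies in only finitely many of these sets.

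Also by the Borel--Cantelli lemma, almost every $v$ satisfies $|l\cdot v|\ge c(v)|l|^{-n}$ for all non-zero $l\in\Z^n$, with some $c(v)>0$. Then \eqref{eq3.2} gives $D_v(T)\le C(v)T^{-1/(2n+1)}$.

Fix $v$ with both properties, and allow constants to depend on $v$ and $c$. For large $T$, let $k$ be the largest integer such that $L_k^a\le T$, where $a=(2n+1)^2$. Apply Lemma~\ref{lem31} with $L=L_k$ and $m=\lceil L_k^2\rceil$. Its last three terms are at most $C/L_k$. Hence $|A_T^vf_R(x)|\le C/N_k$ for every grid box $R$.

An arbitrary box lies between two grid boxes, the smaller possibly empty, whose volumes differ by at most $C/N_k$. So the same bound holds for all boxes. Finally, $2^k>(\log T)/(2a)$, which gives $1/N_k\le C(\log T)^{-c}$.
\end{proof}

\begin{remark}
We have deleted all faces of codimension $2$, including those with total angle $2\pi$. A geodesic in a Kronecker direction meets these faces at most $\binom n2$ times, since two given coordinates can be integers simultaneously only once. Cutting it at these times shows that our results also hold for geodesics which pass through non-singular points of such faces.
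\end{remark}

\section{A stronger result in three dimensions}\label{sec4}

A plane through the origin is \emph{rational} if it is perpendicular to a non-zero integer vector. Such a plane contains no Kronecker direction. In every other plane, all but countably many directions are Kronecker.

\begin{theorem}\label{thm3}
Let $\M$ be any finite polycube translation $3$-manifold, and let $\Pi$ be any plane through the origin which is not rational. For almost every direction in $\Pi$, every half-infinite geodesic in $\M$ is uniformly distributed.
\end{theorem}

For instance, for \emph{every} irrational $\beta$, uniformity holds in the direction $(\alpha,1,\beta)$ for almost every $\alpha$.

\begin{proof}
Every direction in $\Pi$ is represented on the boundary of a small square in $\Pi\cap B$ centred at the origin. Consider one side $\{v_0+\alpha w:\alpha\in I\}$ of this square.

Let $g$ be smooth with compact support in $\M$ and $|\partial_wg|\le1$. Apply Lemma~\ref{lem11} to $f=\partial_wg$ and integrate by parts. This gives
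\[
\int_I\|A_T^{v_0+\alpha w}f\|^2\dd\alpha\le C\|g\|(\log T)^{-1/5}+C\eta(f,T)\to0
\]
as $T\to\infty$. Using a countable dense family of $g$, we see that for almost every $\alpha$, the vector $v=v_0+\alpha w$ satisfies $P_v\partial_wg=0$ for all test functions $g$.

Fix such a $v$ which is Kronecker, and let $F$ be bounded and invariant in the direction $v$. Then $\partial_wF=\partial_vF=0$ weakly, and so $F$ is invariant in every direction of $\Pi$.

Let $(m_1,m_2,m_3)$ be normal to $\Pi$. After permuting the coordinates, we may assume that $m_2/m_3$ is irrational. The direction $(0,m_3,-m_2)\in\Pi$ preserves each slice on which $x_1$ is constant, and each slice is a finite union of polysquare surfaces. By the Gutkin--Veech theorem, $F$ is constant on each component of almost every slice. Hence $\partial_2F=\partial_3F=0$. As $v_1\ne0$, we also have $\partial_1F=0$, and so $F$ is constant. Lemma~\ref{lem32} completes the proof.
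\end{proof}

\section{Kronecker--Weyl polycube translation $3$-manifolds}\label{sec5}

We now seek every Kronecker direction. Let $n=3$, and let $G$ be the group generated by $\sigma_1,\sigma_2,\sigma_3$. With $[a,b]=aba^{-1}b^{-1}$, put
\[
\gamma_1=[\sigma_2,\sigma_3],\qquad\gamma_2=[\sigma_3,\sigma_1],\qquad\gamma_3=[\sigma_1,\sigma_2].
\]
The edges of $\M$ parallel to the $k$-th axis correspond to the cycles of $\gamma_k$. A cycle of length $\ell$ gives an edge with total angle $2\pi\ell$.

We say that $\M$ is an \emph{$s$-fold covering} of $\M_0$ if there is an $s$-to-one map $\Omega\to\Omega_0$ which respects the three permutations. The edges of $\M$ above an edge $E$ of $\M_0$ then have angles equal to $r_1,\ldots,r_p$ times that of $E$, where $r_1+\ldots+r_p=s$. Let $\Sigma(E)$ be the set of all subsums of $r_1,\ldots,r_p$, including $0$ and $s$.

\begin{theorem}\label{thm4}
Let $\M$ be an $s$-fold covering of a Kronecker--Weyl $3$-manifold $\M_0$. Suppose that $0$ and $s$ are the only integers which belong to $\Sigma(E)$ for every edge $E$ of $\M_0$. Then $\M$ is Kronecker--Weyl. This holds, in particular, if some edge of $\M_0$ has only one edge above it.
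\end{theorem}

\begin{theorem}\label{thm5}
Suppose that for each $k=1,2,3$, the permutation $\sigma_k$ commutes with every conjugate of $\gamma_k$ in $G$. Then $\M$ is Kronecker--Weyl.
\end{theorem}

\begin{example}
For $k=1,2,3$, take a finite polysquare surface $\mathcal P_k$ in the two coordinates other than $x_k$, with set of squares $\Omega_k$. Let $\sigma_k$ act trivially on $\Omega_k$, and by the given gluings on the other two sets. Let $\M$ be any component of the manifold with cubes $\Omega_1\times\Omega_2\times\Omega_3$. Every conjugate of $\gamma_k$ moves only the $k$-th factor, so Theorem~\ref{thm5} applies.

If two of the surfaces are unit tori, we recover \cite[Theorem~3]{BCY1}. If all three have cone points, then $\M$ has singular edges in all three directions.
\end{example}

\begin{example}
In the split-coverings of \cite[Theorem~4]{BCY1}, the base $\M_0$ is a product. The permutation $\sigma_1$ is trivial on one row of $s$ cubes, and is an $s$-cycle on the row above it. Hence $\gamma_3$ is an $s$-cycle on the upper row, and Theorem~\ref{thm4} applies.

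The base may now be any Kronecker--Weyl manifold, so the construction can be iterated. The remaining faces, of all three orientations, may be glued in any way compatible with the covering. Also, every double covering of a Kronecker--Weyl manifold which is branched along at least one edge is Kronecker--Weyl.
\end{example}

\begin{example}\label{ex53}
Take a corner cube $0$ with one neighbour $k$ in each coordinate direction, so that $\sigma_k$ is the transposition $(0\;k)$. Each $\gamma_k$ is a $3$-cycle with a fixed point, and neither Theorem~\ref{thm4} nor Theorem~\ref{thm5} applies. Theorems~\ref{thm1} and~\ref{thm3} do apply, but we do not know whether this manifold is Kronecker--Weyl.
\end{example}

\section{Proof of Theorems \ref{thm4} and \ref{thm5}}\label{sec6}

Both theorems rest on the following lemma, which develops the splitting method of \cite{BCY1}. The new point is that splittings at the edges in one direction are seldom close in time to splittings at other edges. For this reason no integrable direction is needed.

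Scale a Kronecker direction to the form $v=(\alpha,1,\beta)$. Write $(x,\omega)$, where $x\in[0,1)^3$, for a point of the cube $\omega$. We may assume that an invariant function is constant along each geodesic in a full measure set of complete geodesics. Its restriction to the faces $x_2=0$ is then defined almost everywhere with respect to area.

\begin{lemma}\label{lem61}
Let $F:\M\to\{0,1\}$ be measurable and invariant in the direction $v$. Let $q$ run through the denominators of the convergents of $\alpha$, and put $\eps=1/(2q)$. Then the proportion of points $b'\in(0,\eps)\times\{0\}\times(0,1)$ which satisfy
\begin{equation}\label{eq6.1}
F(b',\gamma_3\omega)=F(b',\omega)\quad\text{for all }\omega\in\Omega
\end{equation}
tends to $1$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Here constants may also depend on $v$. Put $e=(\eps,0,0)$ and
\[
\Delta=\{p\in\M:F(p+e)\ne F(p)\}.
\]
Then $\lambda(\Delta)\to0$ as $q\to\infty$. Fix $0<\theta<1/2$ and put $L=\theta q$. The standard properties of continued fractions give
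\begin{equation}\label{eq6.2}
\operatorname{dist}(j\alpha,\Z)\ge\eps\quad\text{for all integers }j\text{ with }0<|j|<q.
\end{equation}

Let $\mathcal S=(1-\eps,1)\times\{0\}\times(0,1)$. For $b=(b_1,0,b_3)\in\mathcal S$, put $b'=(b_1+\eps-1,0,b_3)$. Call $b$ \emph{good} if no point
\[
b+tv+re,\qquad0<|t|<L,\quad0\le r\le1,
\]
has two integer coordinates. There are three pairs of coordinates to consider.

The first and second coordinates are never both integers, by \eqref{eq6.2}. The second and third can both be integers only for a null set of $b_3$. If the first and third are both integers, then $\operatorname{dist}(t\alpha,\Z)<\eps$ and $b_3+t\beta\in\Z$. The first of these conditions confines $t$ to a set of measure at most $C\eps(L+1)$ which does not depend on $b$. The second then confines $b_3$ to a set of measure at most $C\eps(L+1)$. So the proportion of $b\in\mathcal S$ which are not good is at most $C(\theta+\eps)$.

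Let $b$ be good. The segment with displacement $e$ from $(b,\omega)+tv$ passes on one side of the edge $x_1=x_2=0$ for small $t>0$, and on the other side for small $t<0$. It meets no edge for $0<|t|<L$. Hence, for $0<t<L$,
\begin{align*}
((b,\omega)+tv)+e&=(b',\sigma_1\omega)+tv,\\
((b,\omega)-tv)+e&=(b',\sigma_2\sigma_1\sigma_2^{-1}\omega)-tv.
\end{align*}
Note that $\gamma_3$ takes $\sigma_2\sigma_1\sigma_2^{-1}\omega$ to $\sigma_1\omega$. Suppose that \eqref{eq6.1} fails at $b'$. Then for some $\omega$, the function $F$ takes different values on the two geodesics on the right. One of these values differs from $F(b,\omega)$. So one of the two segments $(b,\omega)\pm tv$, $0<t<L$, lies in $\Delta$.

By \eqref{eq6.2}, the map $(b,t)\mapsto b+tv$ from $\mathcal S\times(-L,L)$ to the torus is injective, and it has Jacobian $1$. The set of good $b$ for which \eqref{eq6.1} fails therefore has area at most $d\lambda(\Delta)/L$. Since $\mathcal S$ has area $\eps=\theta/(2L)$, the total proportion of failures is at most
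\[
C(\theta+\eps)+\frac{2d\lambda(\Delta)}{\theta}.
\]
Let $q\to\infty$ and then $\theta\to0$.
\end{proof}

Permuting the coordinates cyclically gives the same result for $\gamma_1$ and $\gamma_2$. By Lemma~\ref{lem32}, it remains in both theorems to prove ergodicity in each Kronecker direction $v$.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $W\subset\M$ be invariant. The number of points of $W$ above a point of $\M_0$ is an invariant function on $\M_0$. It therefore equals a constant $m$ almost everywhere, and so also almost everywhere on the faces.

Let $E$ be an edge of $\M_0$, say parallel to the third axis, and let $\omega_0$ be a cube in the corresponding cycle. Apply Lemma~\ref{lem61} to the indicator function of $W$. We obtain a point $b'$ for which the set $\{\omega:(b',\omega)\in W\}$ is a union of cycles of $\gamma_3$, and has exactly $m$ elements above $\omega_0$. The cycles above $E$ have respectively $r_1,\ldots,r_p$ elements above $\omega_0$. Hence $m\in\Sigma(E)$.

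As $E$ is arbitrary, we have $m=0$ or $m=s$. Thus $W$ has measure $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
The manifold with cubes indexed by $G$, on which the $\sigma_k$ act by left multiplication, covers $\M$. So we may assume that $\Omega=G$. Right multiplication by any element of $G$ then commutes with the flow. Let $F$ be the indicator function of an invariant set. Then
\[
H(x,g)=|F(x,g\gamma_3)-F(x,g)|
\]
is also invariant.

Let $Z$ be the normal subgroup generated by $\sigma_3$. By hypothesis, every $g\in Z$ commutes with $\gamma_3$. Lemma~\ref{lem61} therefore shows that the average of $H(b',g)$, over $b'\in(0,\eps)\times\{0\}\times(0,1)$ and $g\in Z$, tends to $0$ as $q\to\infty$.

Let $\mathcal P$ be the connected polysquare surface with squares $G/Z$, glued by $\sigma_1$ and $\sigma_2$. The map $(x,g)\mapsto(x_1,x_2,gZ)$ preserves measure, and takes our flow to the flow on $\mathcal P$ in the direction $(\alpha,1)$. The average of $H$ over the fibres of this map is an invariant function on $\mathcal P$. By the Gutkin--Veech theorem, it equals $\int H\dd\lambda$ almost everywhere, and hence also almost everywhere on the bottom side of the square $Z$. The average in the previous paragraph is thus equal to $\int H\dd\lambda$ for every $q$. It follows that $H=0$ almost everywhere.

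The same argument applies to $\gamma_1$ and $\gamma_2$, and to every right translate of $F$. So $F$ is unchanged under right multiplication by all conjugates of $\gamma_1,\gamma_2,\gamma_3$, and these generate $[G,G]$. Hence $F$ descends to the manifold with cubes $G/[G,G]$, on which the $\sigma_k$ commute. That manifold is a torus $\R^3/\Lambda$, where $\Lambda$ has finite index in $\Z^3$. Linear flow on this torus is ergodic in every Kronecker direction, and so $F$ is constant.
\end{proof}

\end{document}
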